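\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{A Maximum Principle for Willmore and Helfrich Graphs\\
-- Uniqueness and non-existence for the Dirichlet problem --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider graphs over bounded plane domains which are critical for the Willmore functional plus $\varepsilon\ge0$ times the area. Although the equation is of fourth order, every solution obeys a maximum principle: its height exceeds its boundary values by at most the circumradius of the domain. For $\varepsilon=0$ this bound is sharp. We prove that the homogeneous Dirichlet problem has only the trivial solution, on \emph{every} bounded domain and for \emph{all} $\varepsilon\ge0$. This was known for $\varepsilon=0$ on strictly star-shaped domains, and it fails for embedded surfaces with an arbitrarily small overhang. We also show that the Dirichlet problem for Willmore graphs may have no classical solution at all, even for constant data on a simply connected domain with analytic boundary. The proofs combine the conservation law for vertical translations with sliding techniques.
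\end{abstract}

\section{Introduction}

For a smooth surface $S\subset\R^3$ with mean curvature $H$ (the average of the principal curvatures) and Gauss curvature $K$, we consider the energy
\[
\mathscr H_\varepsilon(S):=\int_S H^2\diff S+\varepsilon\int_S\diff S,\qquad \varepsilon\ge0 .
\]
It is the membrane energy of Canham \cite{Canham} and Helfrich \cite{Helfrich} without spontaneous curvature, and $\mathscr H_0$ is the Willmore functional. Its critical points satisfy the Helfrich equation
\begin{equation}\label{eq:helfrich}
\Delta_S H+2H(H^2-K)-2\varepsilon H=0 ,
\end{equation}
which for $\varepsilon=0$ is called the Willmore equation. In this paper $S$ is the graph of a function $u$ over a bounded domain $\Omega\subset\R^2$. The Dirichlet problem asks for a solution of \eqref{eq:helfrich} with
\begin{equation}\label{eq:dirichlet}
u=\varphi,\qquad Du=D\varphi\qquad\text{on }\partial\Omega .
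\end{equation}

The study of this problem goes back to Nitsche \cite{Nitsche}, who solved it for small data. Small data of low regularity are treated by Gulyak \cite{Gulyak}. For general data Sch\"atzle \cite{Schaetzle} and Eichmann \cite{Eichmann} construct branched immersions, which need not be graphs. Deckelnick, Grunau and R\"oger \cite{DGR} minimise a relaxation of the Willmore functional among graphs. They expect that conditions on the data are needed in order to obtain a classical solution.

Much less is known about \emph{arbitrary} solutions. The height estimate of \cite{DGR} involves the energy, for which only minimisers come with a bound. The lack of a priori estimates is pointed out again in \cite{Gulyak}. Even the case $\varphi=0$ has been understood only in part. Palmer \cite{Palmer} proved uniqueness among Willmore surfaces of disc type whose boundary is a circle. Dall'Acqua \cite{DallAcqua} used a Poho\v zaev identity to show that $u=0$ is the only Willmore graph with $\varphi=0$, provided that $\Omega$ is strictly star-shaped. To our knowledge the following three questions have remained open.
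\begin{itemize}
\item Is the height of every solution bounded in terms of the data?
\item Is $u=0$ the only solution for $\varphi=0$ on a general domain?
\item Does the Dirichlet problem for graphs have a solution for all smooth data?
\end{itemize}
We answer the first two questions in the affirmative and the third in the negative.

Related arguments appear in the work of Deckelnick, Doemeland and Grunau \cite{DDG} on Helfrich surfaces of revolution. They obtain pointwise bounds for minimisers by sliding explicit solutions until they touch the profile curve and then gluing them in. Strict monotonicity follows from a first integral, which expresses invariance under translations along the axis. We use a similar combination for graphs without symmetry. The counterpart of the first integral is a conserved vertical flux. This flux is essentially the Wronskian of $H$ and a second function $Y$, and on a graph $H$ and $Y$ never vanish simultaneously. This fact controls the sign of $Y$, and the sign of $Y$ is what a touching argument needs. No gluing is then required, so the conclusions hold for all solutions and not only for minimisers.

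Section~\ref{sec:background} provides the notation and the conservation law. In Section~\ref{sec:height} we prove the maximum principle: if $\Omega$ lies in a disc of radius $R$, then every solution satisfies
\[
\min_{\partial\Omega}u-R\;\le\;u\;\le\;\max_{\partial\Omega}u+R ,
\]
see Theorem~\ref{thm:max}. Neither the boundary slope nor the energy enters this estimate.

Section~\ref{sec:unique} is devoted to uniqueness. For $\varepsilon=0$ it is a special case of a sharp height bound in terms of the boundary slope, see Theorem~\ref{thm:slope}. For $\varepsilon>0$ the area term has an unfavourable sign, and we use an integral argument instead, see Theorem~\ref{thm:unique}. As in \cite[Sections 2 and 3]{DDG}, it relies on adding a suitable multiple of the Gauss curvature. Both results hold on any bounded domain, whatever its topology and the regularity of its boundary. Proposition~\ref{prop:annulus} shows that the graph property cannot be relaxed.

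In Section~\ref{sec:nonexistence} we prescribe zero height and a large constant slope on the boundary. For a class of non-convex domains we show that any solution would have to bulge out of the cylinder over $\Omega$. Hence there is no solution in $C^2(\overline\Omega)$, see Theorem~\ref{thm:nonexistence}. Section~\ref{sec:summary} lists some questions which we leave open. Appendix~\ref{app:identities} contains two calculations, and Appendix~\ref{app:annulus} the proof of Proposition~\ref{prop:annulus}.

Several ingredients are known. The functions $Y$ are components of the conformal Gauss map, and the linear equation which they satisfy on a Willmore surface is classical, see \cite{Bryant,Palmer}. The divergence form of the Willmore equation is due to Deckelnick and Dziuk \cite{DD} for graphs and to Rivi\`ere \cite{Riviere} in general. The closest precursor of our positivity lemma is the theorem of Bergner and Jakob \cite{BJ} that a Willmore graph with $H=0$ on the boundary is minimal. Chen and Lamm \cite{CL} exploited that $K$ is a divergence on a graph. The last step of our non-existence proof is modelled on the barrier arguments for the minimal surface equation in \cite{Finn,JS}.

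\section{Geometric background for graphs}\label{sec:background}

Throughout, $\Omega\subset\R^2$ is open, bounded and connected, and $d(x):=\dist(x,\partial\Omega)$. A \emph{solution} is a function $u\in C^\infty(\Omega)$ whose graph $S$ satisfies \eqref{eq:helfrich}. By elliptic regularity this includes all solutions of class $C^4(\Omega)$. We write $u\in C^k(\overline\Omega)$ if the derivatives up to order $k$ extend continuously to $\overline\Omega$.

Euclidean derivatives are denoted by $D$ and $\dv$, those on $S$ by $\nabla$, $\dv_S$ and $\Delta_S$. Functions on $\Omega$ and on $S$ are identified. We put
\[
X:=(x,u(x)),\qquad v:=\frac1{\sqrt{1+|Du|^2}}\in(0,1],\qquad \nu:=v\,(-Du,1).
\]
The second fundamental form is $A=v\,D^2u$, and $2H=\dv(v\,Du)$. In particular the upper unit hemisphere has $H=-1$. Let $A^\circ:=A-H\,\mathrm{Id}$ and
\[
q:=|A^\circ|^2=2(H^2-K)\ge0 .
\]
Then \eqref{eq:helfrich} reads $\Delta_SH+qH=2\varepsilon H$. If $u$ is a solution, so is $-u$. We shall use the standard formulae
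\begin{equation}\label{eq:standard}
\Delta_SX=2H\nu,\qquad |\nabla u|^2=1-v^2,\qquad \nabla v=-A\nabla u,\qquad q+K=\tfrac12|A|^2 .
\end{equation}

For a polynomial $\sigma(X)=\frac\lambda2|X|^2+b\cdot X+c$ on $\R^3$ we define, on any oriented surface,
\begin{equation}\label{eq:Ysigma}
Y_\sigma:=\sigma H+\nu\cdot D\sigma .
\end{equation}
The next lemma is verified in Appendix~\ref{app:identities}.

\begin{lemma}\label{lem:linear}
If $S$ satisfies \eqref{eq:helfrich}, then
\[
\nabla Y_\sigma=\sigma\nabla H-A^\circ\nabla\sigma,\qquad \Delta_SY_\sigma+qY_\sigma=2\varepsilon\sigma H .
\]
\end{lemma}

For the choice $\sigma=x_3-t$ we abbreviate
\[
Y_t:=v+(u-t)H,\qquad Y:=Y_0=v+uH .
\]
Thus
\begin{equation}\label{eq:Y}
\Delta_SY+qY=2\varepsilon(Y-v).
\end{equation}
Since $\Delta_Su=2Hv$, Lemma~\ref{lem:linear} also gives the conservation law
\begin{equation}\label{eq:flux}
\dv_S\big(Y_t\nabla H-H\nabla Y_t-\varepsilon\nabla u\big)=0 .
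\end{equation}
The vector field in \eqref{eq:flux} does not depend on $t$. On a surface of revolution with vertical axis, its flux through a parallel circle is $2\pi$ times the first integral $M$ of \cite[Appendix B]{DDG}.

Let us record two facts for the touching arguments below.
\begin{enumerate}[label=(\roman*)]
\item Suppose that a surface $\Sigma$ touches $S$ from below at a point where $\sigma\ge0$, and orient both by the same normal there. Then $H_\Sigma\le H$, and hence at this point
\begin{equation}\label{eq:touch}
Y_\sigma[\Sigma]\le Y_\sigma[S].
\end{equation}
If $\Sigma$ touches from above, the inequality is reversed.
\item On the sphere with centre $Z$ and radius $r$, oriented by the outer normal, Taylor's formula for $\sigma$ shows that $Y_\sigma$ is constant:
\begin{equation}\label{eq:sphere}
Y_\sigma\equiv\frac1r\Big(\frac\lambda2r^2-\sigma(Z)\Big).
\end{equation}
\end{enumerate}

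\section{A maximum principle via the vertical flux}\label{sec:height}

The term $qY$ in \eqref{eq:Y} has the wrong sign for the usual maximum principle. The following lemma overcomes this by means of the graph property.

\begin{lemma}\label{lem:positive}
Let $\varepsilon\ge0$, let $u$ be a solution and $t\in\R$. Let $U$ be open with $\overline U\subset\Omega$. If $Y_t>0$ on $\partial U$, then $Y_t>0$ in $U$.
\end{lemma}

\begin{proof}
Assume that $N:=\{x\in\overline U: Y_t(x)\le0\}$ is not empty. It is a compact subset of $U$. On $N$ we have $(u-t)H\le-v<0$, so $N$ lies in the open set $U':=U\cap\{H\ne0\}$. By \eqref{eq:flux}, the function $w:=Y_t/|H|$ satisfies
\[
\dv_S(H^2\nabla w)=-2\varepsilon|H|\,v\le0\qquad\text{in }U'.
\]
Let $m:=\min_Nw\le0$. Since $w>0$ on $U'\setminus N$, the number $m$ is the minimum of $w$ on all of $U'$. The set $\{x\in U':w(x)=m\}$ is a non-empty closed subset of $N$, hence compact. By Hopf's strong maximum principle it is also open. No such subset of $\R^2$ exists.
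\end{proof}

\begin{corollary}\label{cor:positive}
Let $\varepsilon\ge0$ and let $u\in C^0(\overline\Omega)$ be a solution.\\
a) If $t>\max_{\partial\Omega}u$, then $Y_t>0$ on $\{u>t\}$.\\
b) If $u=0$ on $\partial\Omega$, then $Y\ge0$ in $\Omega$.
\end{corollary}

\begin{proof}
a) The set $U=\{u>t\}$ has compact closure in $\Omega$, and $Y_t=v>0$ on $\partial U$. So Lemma~\ref{lem:positive} applies.\\
b) Where $u>0$ we let $t\searrow0$ in a). Where $u<0$ we argue in the same way with $-u$, which has the same function $Y$. Where $u=0$ we have $Y=v>0$.
\end{proof}

\begin{theorem}\label{thm:max}
Let $\varepsilon\ge0$ and $\Omega\subset B_R(x_0)$. Then every solution $u\in C^0(\overline\Omega)$ satisfies
\[
\forall x\in\Omega:\qquad
\min_{\partial\Omega}u-\sqrt{R^2-|x-x_0|^2}\;\le\;u(x)\;\le\;\max_{\partial\Omega}u+\sqrt{R^2-|x-x_0|^2}.
\]
\end{theorem}

\begin{proof}
It suffices to prove the upper bound. Let $t>\max_{\partial\Omega}u$, and assume that $U:=\{u>t\}$ is not empty. Put $Z:=(x_0,t)$ and $\psi:=|X-Z|^2$. Suppose that $\psi$ attains its maximum over $\overline U$ at a point of $U$. At this point $X-Z$ is normal to $S$, so that $X-Z=\frac{u-t}{v}\,\nu$. Using \eqref{eq:standard} and Corollary~\ref{cor:positive}\,a) we find there
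\[
\Delta_S\psi=4+4H\,\nu\cdot(X-Z)=\frac{4Y_t}{v}>0 ,
\]
a contradiction. Hence $\psi\le\max_{\partial U}\psi\le R^2$ in $U$. This shows that $u\le t+\sqrt{R^2-|x-x_0|^2}$ in $\Omega$, and we let $t\searrow\max_{\partial\Omega}u$.
\end{proof}

\begin{remark}
For $\varepsilon=0$ hemispheres give equality. They are uniform limits of spherical caps, so the estimate is also sharp among solutions in $C^\infty(\overline\Omega)$.
\end{remark}

\section{Uniqueness for homogeneous boundary data}\label{sec:unique}

We begin with the Willmore equation. Up to terms of fourth order in $u$ one has $Y=1-\frac12(|Du|^2-u\Delta u)$. The next lemma is therefore a nonlinear counterpart of Miranda's maximum principle \cite{Miranda} for $|Du|^2-u\Delta u$, which holds for biharmonic functions in the plane.

\begin{lemma}\label{lem:miranda}
Let $\varepsilon=0$, and let $u\in C^1(\overline\Omega)$ be a solution with $u=0$ on $\partial\Omega$. Then $Y\ge\min_{\partial\Omega}v$ in $\Omega$.
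\end{lemma}

\begin{proof}
Corollary~\ref{cor:positive}\,b) and \eqref{eq:Y} give $Y\ge0$ and $\Delta_SY\le0$. Let $m:=\inf_\Omega Y$. By the strong maximum principle there are points $x_k\to x_*\in\partial\Omega$ with $Y(x_k)\to m$. We show that $m=v(x_*)$.

Put $r_k:=d(x_k)/5$. Fix $0\le\zeta\in C_0^\infty(B_1(0))$ with integral $1$, and let $\zeta_k(x):=r_k^{-2}\zeta((x-x_k)/r_k)$. Since $Du$ is bounded, $v^{-1}\Delta_S$ is a uniformly elliptic operator in divergence form. The weak Harnack inequality \cite[Theorem 8.18]{GT} bounds the mean of a non-negative supersolution over $B_{r_k}(x_k)$ by a constant times its value at $x_k$. Hence
\[
0\le\int(Y-m)\zeta_k\diff x\le C\,(Y(x_k)-m)\to0 .
\]
On the other hand $\int v\zeta_k\diff x\to v(x_*)$. Moreover $|u|\le Cr_k$ on $B_{r_k}(x_k)$, so that $D(u\zeta_k)$ is bounded in $L^1$. Since $2H=\dv(vDu)$, the continuity of $Du$ at $x_*$ yields
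\[
2\int uH\zeta_k\diff x=-\int\big(vDu-(vDu)(x_*)\big)\cdot D(u\zeta_k)\diff x\to0 .
\]
Thus $\int Y\zeta_k\diff x\to v(x_*)$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:slope}
Let $\varepsilon=0$, $\beta\in[0,\frac\pi2)$ and $\Omega\subset B_R(x_0)$. Let $u\in C^1(\overline\Omega)$ be a solution with $u=0$ and $|Du|\le\tan\beta$ on $\partial\Omega$. Then
\[
|u|\le R\tan\frac\beta2\qquad\text{in }\Omega .
\]
In particular, if $u=0$ and $Du=0$ on $\partial\Omega$, then $u\equiv0$.
\end{theorem}

\begin{proof}
Fix $\gamma\in(\beta,\frac\pi2)$. For $\rho\ge R$ consider the spherical caps
\[
w_\rho(x):=\sqrt{\rho^2\sin^{-2}\gamma-|x-x_0|^2}-\rho\cot\gamma ,
\]
which vanish on $\partial B_\rho(x_0)$. By \eqref{eq:sphere} they have $Y\equiv\cos\gamma$. On $\overline\Omega$ they are positive for $\rho>R$ and tend uniformly to $\infty$ as $\rho\to\infty$.

Assume that $u>w_R$ somewhere. Decreasing $\rho$ from $\infty$, we find $\rho>R$ such that $w_\rho$ touches $u$ from above. This happens at a point where $u=w_\rho>0$, hence in $\Omega$. There $Y\le\cos\gamma<\cos\beta$ by the reverse of \eqref{eq:touch}, contrary to Lemma~\ref{lem:miranda}. So $u\le w_R\le R\tan\frac\gamma2$. We let $\gamma\searrow\beta$ and repeat the argument for $-u$.
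\end{proof}

Spherical caps show that this bound is sharp. For $\varepsilon>0$ the right hand side of \eqref{eq:Y} may be positive, and the proof of Lemma~\ref{lem:miranda} breaks down. We replace it by the following pointwise inequality.

\begin{lemma}\label{lem:calibration}
Let $\varepsilon\ge0$ and let $u$ be a solution with $Y>0$. Put
\[
f:=\frac{2+v}3,\qquad
V:=\varepsilon u\nabla u+\frac{1+f+f^2}{3(1+v)}\,(2H\nabla u-A\nabla u)-f^2\,\frac{\nabla Y}{Y}.
\]
Then $\dv_SV\ge\frac19|A|^2$.
\end{lemma}

\begin{proof}
We treat the three terms of $V$ in turn. By \eqref{eq:standard} and $uH=Y-v$,
\[
\dv_S(u\nabla u)=1-v^2+2uHv=1-3v^2+2vY .
\]
The second term has divergence $f^2K$, see Lemma~\ref{lem:gauss} in Appendix~\ref{app:identities}. For the third one \eqref{eq:Y} gives
\begin{align*}
-\dv_S\Big(f^2\frac{\nabla Y}Y\Big)
&=-f^2\frac{\Delta_SY}Y+\Big|f\frac{\nabla Y}Y-\nabla f\Big|^2-|\nabla f|^2\\
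&\ge f^2q-2\varepsilon f^2\Big(1-\frac vY\Big)-|\nabla f|^2 .
\end{align*}
Adding these and using $q+K=\frac12|A|^2$, we obtain
\[
\dv_SV\ge\frac12f^2|A|^2-|\nabla f|^2+\varepsilon\Big[1-v^2-2(f-v)^2+\frac{2v}Y(Y-f)^2\Big].
\]
The bracket is non-negative because $2(f-v)^2=\frac89(1-v)^2\le1-v^2$. Finally $f^2\ge\frac49$ and $|\nabla f|^2=\frac19|A\nabla u|^2\le\frac19|A|^2$.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $\varepsilon\ge0$ and let $\Omega\subset\R^2$ be any bounded domain. If $u\in C^2(\overline\Omega)$ is a solution with $u=0$ and $Du=0$ on $\partial\Omega$, then $u\equiv0$.
\end{theorem}

\begin{proof}
Integrating along the segment to a nearest boundary point, we get $|Du|\le Cd$ and $|u|\le Cd^2$. In particular $Y$ extends continuously to $\overline\Omega$ with boundary values $1$. Lemma~\ref{lem:positive}, applied to $U=\{d>\delta\}$ with small $\delta$, shows that $Y$ is positive. Hence $\min_{\overline\Omega}Y>0$.

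The bounded function $H$ solves the linear equation $\Delta_SH+(q-2\varepsilon)H=0$. This equation is uniformly elliptic, with Lipschitz leading coefficients and bounded lower order coefficients. The interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT} on $B_{d(x)/2}(x)$, rescaled and combined with Sobolev's embedding, gives $|\nabla H|\le C/d$. By Lemma~\ref{lem:linear},
\[
|\nabla Y|=|u\nabla H-A^\circ\nabla u|\le Cd .
\]
The vector field of Lemma~\ref{lem:calibration} therefore satisfies $|V|\le Cd$. With the Lipschitz cut-off function $\chi_\delta:=\min\{1,(d/\delta-1)_+\}$ we conclude that
\[
\frac19\int_S|A|^2\chi_\delta\diff S\le-\int_SV\cdot\nabla\chi_\delta\diff S\le C\,\big|\{x\in\Omega:d(x)<2\delta\}\big| .
\]
The sets on the right decrease to the empty set as $\delta\searrow0$. Thus $A\equiv0$, so $u$ is affine, and the boundary conditions give $u\equiv0$.
\end{proof}

The following example, constructed in Appendix~\ref{app:annulus}, shows that Theorem~\ref{thm:unique} depends on the graph property in an essential way.

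\begin{proposition}\label{prop:annulus}
Let $\varepsilon\ge0$ and $\eta>0$. There are a circular annulus $\Omega$ and a compact, embedded, non-planar surface of revolution $S$ satisfying \eqref{eq:helfrich} with the following properties. The surfaces $S$ and $\overline\Omega\times\{0\}$ have the same boundary, along which their normals and conormals agree, and $\nu\cdot e_3>-\eta$ on $S$.
\end{proposition}

\section{Non-existence via sliding techniques}\label{sec:nonexistence}

In this section $\varepsilon=0$ and $\partial\Omega$ is smooth. Let $n$ be its outer unit normal and $\kappa$ its curvature, which is positive for a disc. For $\beta\in(0,\frac\pi2)$ we study solutions $u\in C^2(\overline\Omega)$ with
\begin{equation}\label{eq:angle}
u=0,\qquad \frac{\partial u}{\partial n}=-\tan\beta\qquad\text{on }\partial\Omega .
\end{equation}
By Lemma~\ref{lem:miranda}, such a solution has $Y\ge\cos\beta>0$, with equality on $\partial\Omega$. Lemma~\ref{lem:linear} gives $\dv_S\big(Y^2\nabla(Y_\sigma/Y)\big)=0$ for every $\sigma$ as in \eqref{eq:Ysigma}. The maximum principle for the quotient therefore shows:
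\begin{equation}\label{eq:quotient}
Y_\sigma\le0\ \text{ on }\partial\Omega\qquad\Longrightarrow\qquad Y_\sigma\le0\ \text{ in }\Omega .
\end{equation}
In order to use this we need information on the boundary values of $H$, which are not prescribed.

\begin{lemma}\label{lem:boundaryH}
Every solution $u\in C^2(\overline\Omega)$ with \eqref{eq:angle} satisfies $H\le-\kappa\sin\beta$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $\tau$ be a unit tangent of $\partial\Omega$. On the boundary the normal is $\nu=(n\sin\beta,\cos\beta)$ and the outer conormal is $\omega=(n\cos\beta,-\sin\beta)$. Moreover $\nabla u=-\omega\sin\beta$ and $A(\tau,\tau)=-\kappa\sin\beta$. As $u$ vanishes there and $H$ is continuous, $Y=v+uH$ is differentiable at boundary points. It attains its minimum at each of them, so
\[
0\ge\partial_\omega Y=\big(A(\omega,\omega)-H\big)\sin\beta=\big(H-A(\tau,\tau)\big)\sin\beta=(H+\kappa\sin\beta)\sin\beta .\qedhere
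\]
\end{proof}

\begin{corollary}\label{cor:convex}
If $\Omega$ is convex, then every solution $u\in C^2(\overline\Omega)$ with \eqref{eq:angle} satisfies $H\le0$, $u\ge0$ and $|Du|\le\tan\beta$ in $\Omega$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:boundaryH} and \eqref{eq:quotient} with $\sigma\equiv1$ give $H\le0$. Then $\Delta_Su\le0$, so that $u\ge0$ and $v=Y-uH\ge\cos\beta$.
\end{proof}

We now consider domains which become convex after an inversion. We assume that for some point $p\in\R^2\setminus\overline\Omega$
\begin{equation}\label{eq:inversion}
\mu:=\min_{\partial\Omega}\Big(\frac\kappa2\,|x-p|^2-(x-p)\cdot n\Big)>0 .
\end{equation}
Twice the expression in brackets is the boundary curvature of the image of $\Omega$ under $x\mapsto(x-p)/|x-p|^2$. Such a domain need not be convex. For example, let
\begin{equation}\label{eq:example}
\Omega=\Big\{\frac y{|y|^2}\ :\ \frac{y_1^2}9+(y_2-2)^2<1\Big\},\qquad p=0 .
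\end{equation}
Then \eqref{eq:inversion} holds because the ellipse is positively curved. At the image of the vertex $y=(0,3)$, however, the same formula gives $\kappa=\frac19\cdot9-2\cdot3=-5$.

After a translation we may take $p=0$. We extend $u$ by zero to a continuous function on $\R^2$ and denote its open subgraph by $E:=\{(x,z):z<u(x)\}$. Finally we set
\[
\lambda:=\frac{\cot\beta}\mu,\qquad Y_*:=\frac12|X|^2H+X\cdot\nu ,
\]
so that $Y+\lambda Y_*=Y_\sigma$ for $\sigma=x_3+\frac\lambda2|X|^2$. Note that $\lambda\to0$ as $\beta\nearrow\frac\pi2$.

\begin{lemma}\label{lem:lower}
Assume \eqref{eq:inversion} with $p=0$, and let $u\in C^2(\overline\Omega)$ be a solution with \eqref{eq:angle}.\\
a) We have $Y+\lambda Y_*\le0$ and $u\ge0$ in $\Omega$.\\
b) If $B_r(y)\subset\Omega$, then $u(x)\ge\sqrt{r^2-|x-y|^2}-\frac\lambda2|y|^2$ for all $x\in B_r(y)$.
\end{lemma}

\begin{proof}
a) On $\partial\Omega$ we have $X\cdot\nu=(x\cdot n)\sin\beta$. Lemma~\ref{lem:boundaryH} then gives $Y_*\le-\mu\sin\beta$, and so $Y+\lambda Y_*\le0$ on $\partial\Omega$. By \eqref{eq:quotient} this inequality holds in $\Omega$. In particular $Y_*<0$.

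Suppose that $u$ is negative somewhere, and let $m:=\max_{\overline\Omega}(-2u/|X|^2)>0$. The open ball
\[
B:=\Big\{X\in\R^3: x_3+\frac m2|X|^2<0\Big\}
\]
has centre $-e_3/m$ and radius $1/m$. It does not meet the graph of the extended function $u$. Its centre lies in $E$, since $u(0)=0$. Hence $B\subset E$, and $\partial B$ touches $S$ from below at a point where the maximum $m$ is attained. By \eqref{eq:sphere} we have $Y_*\equiv0$ on $\partial B$. So \eqref{eq:touch} gives $Y_*\ge0$ at that point of $S$, a contradiction.

b) Let $s$ be the maximum of $\sqrt{r^2-|x-y|^2}-u(x)$ over $\overline{B_r(y)}$, and assume that $s>\frac\lambda2|y|^2$. Since $u\ge0$, we have $s\le r$, and the maximum is attained in $B_r(y)$. There the sphere with centre $(y,-s)$ and radius $r$ touches $S$ from below. As $x_3+\frac\lambda2|X|^2\ge0$ on $S$, we deduce from \eqref{eq:touch} and \eqref{eq:sphere} that at this point
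\[
Y+\lambda Y_*\ge\frac1r\Big(s+\frac\lambda2\big(r^2-s^2-|y|^2\big)\Big)>0 .
\]
This contradicts a).
\end{proof}

In the half space model of hyperbolic space, $Y$ is the hyperbolic mean curvature. The inequalities $0<Y\le-\lambda Y_*$ thus suggest that for steep data $S$ behaves like a hyperbolic minimal surface. Such a surface leans outwards at a concave point of its asymptotic boundary; compare the role of mean convexity in \cite{Lin}. The next proof makes this precise by means of a barrier.

\begin{theorem}\label{thm:nonexistence}
Let $\Omega$ be a smoothly bounded domain which satisfies \eqref{eq:inversion} and is not convex, for instance \eqref{eq:example}. Then there is $\beta_0<\frac\pi2$ such that for all $\beta\in(\beta_0,\frac\pi2)$ the Willmore equation has no solution $u\in C^2(\overline\Omega)$ with the Dirichlet data \eqref{eq:angle}.
\end{theorem}

\begin{proof}
Let $p=0$ and let $u$ be such a solution. We derive a contradiction for all $\lambda$ below a bound which depends only on $\Omega$.

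\medskip\noindent
\emph{Step 1: A region below $S$.}
Choose $\bar x\in\partial\Omega$ with $k:=-\kappa(\bar x)>0$. We use the orthonormal coordinates
\[
(\xi,\eta,z)\mapsto\big(\bar x-\xi\,n(\bar x)+\eta\,\tau(\bar x),\,z\big).
\]
Let $\rho>0$ be such that $\Omega$ satisfies the interior disc condition with radius $\rho$. If $r_0$ is small, then in the square $|\xi|,|\eta|<r_0$ we have $\Omega=\{\xi>g(\eta)\}$, where
\[
g(0)=0,\qquad g(\eta)\le-\frac{3k}8\eta^2,\qquad\text{and}\qquad \frac12\big(\xi-g(\eta)\big)\le d\le\rho\ \text{ on }\Omega .
\]
For $x\in\Omega$ with $d(x)\le\rho$ we apply Lemma~\ref{lem:lower}\,b) to the interior disc of radius $\rho$ at a nearest boundary point. This gives $u(x)\ge\sqrt{\rho\,d(x)}-C\lambda$ with $C=C(\Omega)$. Put $N:=2/\rho$ and
\[
G:=\big\{(\xi,\eta,z):\ |\xi|,|\eta|<r_0,\ z>0,\ \xi>g(\eta)+Nz^2\big\}.
\]
On $G$ we have $z<\sqrt{\rho d}$. Hence any given compact subset of $G$ is contained in $E$ as soon as $\lambda$ is small enough.

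\medskip\noindent
\emph{Step 2: The barrier.}
For a small $r>0$ define positive numbers $z_2,M,z_*,\delta,z_1$ successively by
\[
(N+k)z_2^2=\frac k8r^2,\quad Mz_2=N+k,\quad Mz_*=\frac k{12},\quad \delta=\frac k{48}z_*^2,\quad (N+k)z_1^2=\delta .
\]
Then $z_1<z_*<z_2$. On the rectangle $P:=[-r,r]\times[z_1,z_2]$ let
\[
\Phi(\eta,z):=\delta-\frac k4\eta^2-\frac k8z^2+Mz^3 ,
\]
and consider the horizontal translates
\[
\Sigma_s:=\{(\Phi(\eta,z)+s,\eta,z):(\eta,z)\in P\},\qquad 0\le s\le r .
\]
With a constant depending only on $k$ and $N$, we have on $P$
\[
|\Phi|\le Cr^2,\qquad |D\Phi|\le Cr,\qquad |D^2\Phi|+\frac{|\Phi_z|}z\le C .
\]
In particular $\Sigma_r\subset G$ if $r$ is small. Furthermore
\[
\Phi-g-Nz^2>\delta+\frac k8\eta^2-(N+k)z^2+Mz^3 .
\]
By the choice of the constants, the right hand side is non-negative for $z=z_1$, for $z=z_2$ and for $|\eta|=r$. Therefore $\partial\Sigma_s\subset G$ for all $s\in[0,r]$. On the other hand
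\[
\Phi(0,z_*)=-\frac k{48}z_*^2<0=g(0).
\]
So $\Sigma_0$ contains a point of positive height over the exterior of $\Omega$, and $\Sigma_0\not\subset E$.

We orient $\Sigma_s$ by the normal $(-1,\Phi_\eta,\Phi_z)/W$, where $W:=\sqrt{1+|D\Phi|^2}$. Its mean curvature is then $-\frac12\dv(D\Phi/W)$. Since $\frac2z\Phi_z-\Phi_{\eta\eta}-\Phi_{zz}=\frac k4$, we obtain for small $r$
\[
Y[\Sigma_s]=\frac z2\Big(\frac{2\Phi_z}{zW}-\dv\frac{D\Phi}W\Big)=\frac z2\Big(\frac k4+O(r^2)\Big)\ge\frac{kz_1}{10}.
\]
We now fix such an $r$. The functions $Y_*[\Sigma_s]$ are bounded uniformly in $s$. So for small $\lambda$
\begin{equation}\label{eq:barrier}
Y[\Sigma_s]+\lambda Y_*[\Sigma_s]>0\qquad\text{for all }s\in[0,r].
\end{equation}

\medskip\noindent
\emph{Step 3: Sliding.}
The set $\Sigma_r\cup\bigcup_{0\le s\le r}\partial\Sigma_s$ is a compact subset of $G$. By Step 1 it lies in $E$ for small $\lambda$. As $E$ is open, there is a largest $s\in[0,r)$ with $\Sigma_s\not\subset E$. Then $\Sigma_s\subset\overline E$, and $\Sigma_s$ meets $\partial E$ at a point of $\Sigma_s\setminus\partial\Sigma_s$. This point has height at least $z_1>0$, so it belongs to $S$, and $\Sigma_s$ touches $S$ there from below. Moving the point in the positive $\xi$-direction leads into $E$, so the two normals agree. Now \eqref{eq:touch} and \eqref{eq:barrier} give $Y+\lambda Y_*>0$ at this point of $S$. This contradicts Lemma~\ref{lem:lower}\,a).
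\end{proof}

\begin{remark}
For these data the Willmore functional has no critical point, and in particular no minimiser, among the clamped graphs of class $C^4(\Omega)\cap C^2(\overline\Omega)$. This confirms the expectation in \cite[Section 1.2]{DGR} that the relaxed minimiser can be a classical solution only under conditions on the data.
\end{remark}

\section{Summary \& outlook}\label{sec:summary}

The conserved vertical flux gives a substitute for the maximum principle which is valid for all Willmore and Helfrich graphs. It bounds the height of every solution by its boundary values and the size of the domain (Theorem~\ref{thm:max}). It settles uniqueness for the homogeneous Dirichlet problem on all bounded domains (Theorems~\ref{thm:slope} and~\ref{thm:unique}). Together with a sliding argument it also produces smooth data without a classical solution (Theorem~\ref{thm:nonexistence}).

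Apart from Theorem~\ref{thm:max}, these results use that the boundary curve is horizontal, since only then is $Y=v$ on $\partial\Omega$ determined by the data. We leave the following questions open.
\begin{enumerate}[label=(\arabic*)]
\item Are there smooth data on a convex domain, for instance on a disc, without a graph solution? Corollary~\ref{cor:convex} shows that data of the form \eqref{eq:angle} do not force an overhang there.
\item Does Theorem~\ref{thm:nonexistence} hold for $\varepsilon>0$, or for solutions which are only of class $C^1(\overline\Omega)$?
\item Is the solution unique if $\varphi$ in \eqref{eq:dirichlet} is a non-constant affine function and $\Omega$ is arbitrary?
\item For general smooth data, is the energy of every solution bounded in terms of $\Omega$ and $\varphi$?
\end{enumerate}

\appendix

\section{Two identities in divergence form}\label{app:identities}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
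Since $D^2\sigma=\lambda\,\mathrm{Id}$, the restriction of $\sigma$ to $S$ satisfies
\[
\nabla(\nu\cdot D\sigma)=-A\nabla\sigma,\qquad \nabla^2\sigma=\lambda\,\mathrm{Id}+(\nu\cdot D\sigma)A .
\]
The first relation gives $\nabla Y_\sigma=\sigma\nabla H-A^\circ\nabla\sigma$. The Codazzi equations state that $\dv_SA^\circ=\nabla H$. Taking the divergence we therefore find
\[
\Delta_SY_\sigma=\sigma\Delta_SH-\langle A^\circ,\nabla^2\sigma\rangle=\sigma\Delta_SH-q\,\nu\cdot D\sigma .
\]
Hence $\Delta_SY_\sigma+qY_\sigma=\sigma(\Delta_SH+qH)=2\varepsilon\sigma H$.
\end{proof}

\begin{lemma}\label{lem:gauss}
On every smooth graph we have, with $f=(2+v)/3$,
\[
\dv_S\Big(\frac{1+f+f^2}{3(1+v)}\,(2H\nabla u-A\nabla u)\Big)=f^2K .
\]
\end{lemma}

\begin{proof}
The tensor $T:=2H\,\mathrm{Id}-A$ is divergence free by the Codazzi equations, and $AT=K\,\mathrm{Id}$. Using $\nabla^2u=vA$ and \eqref{eq:standard}, we get for any smooth function $h$
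\[
\dv_S\big(h(v)\,T\nabla u\big)=2vhK-(1-v^2)h'K=-K\,\frac{\diff}{\diff v}\big((1-v^2)h(v)\big).
\]
For $h=\frac{1+f+f^2}{3(1+v)}$ we have $(1-v^2)h=1-f^3$, whose derivative is $-f^2$.
\end{proof}

\section{Perturbation of the rectangular elastica}\label{app:annulus}

We prove Proposition~\ref{prop:annulus} by bending one period of Euler's rectangular elastica around a distant axis. The elastica and its first integrals are classical.

Consider the surface of revolution whose profile, parametrised by arclength $s$, has distance $1/\delta+\xi(s)$ from the vertical axis, height $z(s)$ and inclination $\theta(s)$. Put $a:=\delta/(1+\delta\xi)$. The principal curvatures are $\theta'$ and $a\sin\theta$, and $\nu\cdot e_3=\cos\theta$. So \eqref{eq:helfrich} becomes
\begin{gather*}
\xi'=\cos\theta,\qquad z'=\sin\theta,\qquad \theta'=2H-a\sin\theta,\\
H''+aH'\cos\theta+2(H-a\sin\theta)^2H=2\varepsilon H .
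\end{gather*}
This system depends smoothly on $(\delta,\varepsilon)$ near $(0,0)$. We impose the initial values
\[
\xi=z=\theta=0,\qquad H=-1,\qquad H'=b\qquad\text{at }s=0 .
\]

Let first $\delta=\varepsilon=0$. Then $H''+2H^3=0$. Hence $H$ is periodic with mean value zero, and its period $\ell(b)$ depends smoothly on $b$. In particular $\theta(\ell(b))=0$. Differentiation shows that
\[
H'\cos\theta+H^2\sin\theta\equiv b,\qquad H^2\cos\theta-H'\sin\theta\equiv1 .
\]
It follows that $H^2=\cos\theta+b\sin\theta$ and $H'=b\cos\theta-\sin\theta$. Integrating the second relation gives $H=-1+b\xi-z$, and thus
\[
z(\ell(b))=b\,\xi(\ell(b)).
\]
For $b=0$ we have $\xi'=\cos\theta=H^2\ge0$, with isolated zeros only. So the profile over $[0,\ell(0)]$ is a regular embedded arc, and $\xi(\ell(0))>0$.

At $(s,b)=(\ell(0),0)$ the map $(s,b)\mapsto(\theta,z)$ vanishes, and
\[
\partial_s\theta=-2,\qquad \partial_sz=0,\qquad \partial_bz=\xi(\ell(0))>0 .
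\]
By the implicit function theorem, for all small $\delta>0$ and $\varepsilon\ge0$ there is a pair $(s,b)$ close to $(\ell(0),0)$ with $\theta(s)=z(s)=0$. The corresponding profile is $C^1$-close to the unperturbed one. It is therefore embedded, and it satisfies $\cos\theta>-\eta$ if $\delta$ and $\varepsilon$ are small enough. The surface meets the plane $\{z=0\}$ tangentially along the boundary of the annulus with radii $1/\delta$ and $1/\delta+\xi(s)$, with the required conormals. It is not planar because $H(0)=-1$.

This proves the proposition for small $\varepsilon\ge0$. A dilation by the factor $t$ replaces $\varepsilon$ by $\varepsilon/t^2$, which gives the remaining values. \qed

\begin{thebibliography}{99}

\bibitem{BJ} M.~Bergner, R.~Jakob, Sufficient conditions for Willmore immersions in $\R^3$ to be minimal surfaces, \emph{Ann. Global Anal. Geom.} \textbf{45} (2014), 129--146.

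\bibitem{Bryant} R.~Bryant, A duality theorem for Willmore surfaces, \emph{J. Differential Geom.} \textbf{20} (1984), 23--53.

\bibitem{Canham} P.\,B.~Canham, The minimum energy of bending as a possible explanation of the biconcave shape of the human red blood cell, \emph{J. Theor. Biol.} \textbf{26} (1970), 61--81.

\bibitem{CL} J.~Chen, T.~Lamm, A Bernstein type theorem for entire Willmore graphs, \emph{J. Geom. Anal.} \textbf{23} (2013), 456--469.

\bibitem{DallAcqua} A.~Dall'Acqua, Uniqueness for the homogeneous Dirichlet Willmore boundary value problem, \emph{Ann. Global Anal. Geom.} \textbf{42} (2012), 411--420.

\bibitem{DDG} K.~Deckelnick, M.~Doemeland, H.-Ch.~Grunau, Boundary value problems for a special Helfrich functional for surfaces of revolution: existence and asymptotic behaviour, \emph{Calc. Var. Partial Differential Equations} \textbf{60} (2021), Paper No.~32; arXiv:2003.10853.

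\bibitem{DD} K.~Deckelnick, G.~Dziuk, Error analysis of a finite element method for the Willmore flow of graphs, \emph{Interfaces Free Bound.} \textbf{8} (2006), 21--46.

\bibitem{DGR} K.~Deckelnick, H.-Ch.~Grunau, M.~R\"oger, Minimising a relaxed Willmore functional for graphs subject to boundary conditions, \emph{Interfaces Free Bound.} \textbf{19} (2017), 109--140.

\bibitem{Eichmann} S.~Eichmann, The Helfrich boundary value problem, \emph{Calc. Var. Partial Differential Equations} \textbf{58} (2019), Paper No.~34.

\bibitem{Finn} R.~Finn, Remarks relevant to minimal surfaces, and to surfaces of prescribed mean curvature, \emph{J. Analyse Math.} \textbf{14} (1965), 139--160.

\bibitem{GT} D.~Gilbarg, N.\,S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{Gulyak} B.~Gulyak, Graphical Willmore problems with low-regularity boundary and Dirichlet data, arXiv:2509.21018.

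\bibitem{Helfrich} W.~Helfrich, Elastic properties of lipid bilayers: theory and possible experiments, \emph{Z. Naturforsch. C} \textbf{28} (1973), 693--703.

\bibitem{JS} H.~Jenkins, J.~Serrin, The Dirichlet problem for the minimal surface equation in higher dimensions, \emph{J. Reine Angew. Math.} \textbf{229} (1968), 170--187.

\bibitem{Lin} F.-H.~Lin, On the Dirichlet problem for minimal graphs in hyperbolic space, \emph{Invent. Math.} \textbf{96} (1989), 593--612.

\bibitem{Miranda} C.~Miranda, Formule di maggiorazione e teorema di esistenza per le funzioni biarmoniche di due variabili, \emph{Giorn. Mat. Battaglini} \textbf{78} (1948), 97--118.

\bibitem{Nitsche} J.\,C.\,C.~Nitsche, Boundary value problems for variational integrals involving surface curvatures, \emph{Quart. Appl. Math.} \textbf{51} (1993), 363--387.

\bibitem{Palmer} B.~Palmer, Uniqueness theorems for Willmore surfaces with fixed and free boundaries, \emph{Indiana Univ. Math. J.} \textbf{49} (2000), 1581--1601.

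\bibitem{Riviere} T.~Rivi\`ere, Analysis aspects of Willmore surfaces, \emph{Invent. Math.} \textbf{174} (2008), 1--45.

\bibitem{Schaetzle} R.~Sch\"atzle, The Willmore boundary problem, \emph{Calc. Var. Partial Differential Equations} \textbf{37} (2010), 275--302.

\end{thebibliography}

\end{document}
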